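\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title{A short proof of the strong Clemens conjecture\\ in degree at most $10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Cotterill. A general
quintic threefold contains finitely many smooth rational curves of degree
at most $10$, all with normal bundle $\OO(-1)\oplus\OO(-1)$. Apart from
these and the six-nodal plane quintics, it contains no reduced connected
curve of degree at most $10$ with rational components. We also recover the
irreducibility of the incidence scheme. The main step is an estimate for
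the rank of a Hankel matrix.
\end{abstract}

\section*{Introduction}
Clemens \cite{Cl} conjectured that a general quintic threefold
$F\subset\PP^4$ contains only finitely many smooth rational curves of each
degree $d$. Katz \cite{Katz} proved this for $d\le7$ by showing that the
incidence scheme
\[
\Phi_d:=\{(C,F)\mid C\text{ is a smooth rational curve of degree $d$ on
the quintic }F\}
\]
is irreducible. Nijsse \cite{Ni} and Johnsen and Kleiman \cite{JK} reached
$d=9$. The latter authors also excluded reducible and singular curves in
that range, with the exception of the six-nodal plane quintics found by
Vainsencher \cite{Va}. Together with the splitting of the normal bundle,
these assertions make up the strong form of the conjecture.

Smooth curves of degree $10$ are the subject of Vallaeys's thesis
\cite{Val}. The strong form in degree $10$ is due to Cotterill \cite{Co10},
who later extended it to degree $11$ \cite{Co11}; see also d'Almeida
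\cite{dA}. Ballico and Fontanari \cite{BF} proved finiteness for smooth
curves of degree $12$, by methods that do not give the strong form.
(Finiteness and rigidity in all degrees are claimed in the preprint
\cite{Wa}, which we do not use.)

The difficulty is that a special curve can impose fewer than $5d+1$
conditions on quintics. Cotterill bounds the defect by classifying generic
initial ideals, and compares it, case by case, with the codimension of the
corresponding curves. His proof also draws on the regularity theorems of
Gruson, Lazarsfeld and Peskine, on Verdier's stratification, on liaison, and
on both the main theorems of \cite{JK} and its estimates for curves of given
arithmetic genus.

The proof below uses none of these, and treats all $d\le10$ together. Its
starting point is that a product of a quadric and a cubic is a quintic. A
functional on binary forms of degree $5d$ that kills the restrictions of all
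quintics therefore has a Hankel matrix of small rank. By Sylvester's theorem
it is supported on a divisor of small degree. If the curve lies on no
quadric, that degree is at most $d+2$, and first-order deformations of the
curve can be prescribed freely along such a divisor. This forces the curve
to be rigid and smooth when $F$ is general, with no classification of
singularities. Curves on a quadric or in a hyperplane, and reducible curves,
are handled by counting parameters.

The outside results we need are Castelnuovo's inequality, Sylvester's
theorem, the irreducibility of the space of rational curves of given degree
on a smooth quadric threefold, and textbook facts about surfaces. Several
ideas are borrowed. The use of $\Phi_d$ and of generic smoothness goes back
to \cite{Katz}, and the count of curves with a multisecant line is from
\cite{JK}. Lemma~\ref{quadric} sharpens a count in \cite{Co10}, and
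Lemma~\ref{surfaces} extends to singular surfaces a count in \cite{JK2}.
Reducible curves are sorted by the length of an intersection, as in
\cite{JK,Co10}. Lemma~\ref{key} is a linear analogue of the fact that a sum
of two dense sets of integers contains a long interval; for a related result
on squares of subspaces of function fields, see \cite{TW}.

We work over $\mathbb C$, and \emph{we assume $d\le10$ throughout}. A
rational curve is an integral curve with normalization $\PP^1$. A general
quintic is one in a suitable dense Zariski open subset of $\PP^{125}$; we use
the same letter for a hypersurface and its equation. We write $S_k$ for the
forms of degree $k$ in $x_0,\dots,x_4$, and $R_n$ for the forms of degree $n$
in $t,u$.

Section~\ref{one} contains the algebra. The main results are
Theorem~\ref{main}, on irreducible curves, and Theorem~\ref{red}, on
reducible ones; they occupy Sections~\ref{two} and~\ref{three}.

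\section{Products of binary forms}\label{one}
Let $M_d\subset R_d^{5}$ be the open set of tuples $f=(f_0,\dots,f_4)$ that
have no common zero and map $\PP^1$ birationally onto a curve
$C\subset\PP^4$. For $f\in M_d$, put
\[
V_k:=\{G(f)\mid G\in S_k\}\subset R_{kd},\qquad
h(k):=\dim V_k,\qquad \delta_k:=kd+1-h(k).
\]
Thus $h$ is the Hilbert function of $C$, and $\delta_k$ is the codimension of
$V_k$.

\subsection{Hilbert functions of rational curves}
If $C$ spans a $\PP^r$ with $r\ge2$, then Castelnuovo's inequality
\cite[Ch.~III, \S2]{ACGH}, which comes from the general position of a general
hyperplane section, states that
\begin{equation}\label{cast}
h(k)-h(k-1)\ \ge\ \min\{d,\;k(r-1)+1\}.
\end{equation}

\begin{lem}\label{mono}
Let $e=\lfloor d/2\rfloor$. The map with coordinates $t^iu^{d-i}$, for
$i=0,1,e,d-1,d$, has $\delta_k=0$ whenever $d\le2k+2$. Hence so does a
general member of $M_d$.
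\end{lem}

\begin{proof}
Sums of $k$ exponents that do not use $e$ cover the intervals
$j(d-1)+[0,k]$ for $0\le j\le k$. Those that use $e$ once cover
$j(d-1)+[e,e+k-1]$ for $0\le j<k$. Since $e\le k+1$ and $d-e\le k+1$, these
intervals contain every integer from $0$ to $kd$.
\end{proof}

\subsection{Concentrating the defect on a divisor}
For a nonzero linear functional $\lambda$ on $R_N$, let $\Ann\lambda$ be the
homogeneous ideal whose part of degree $j$ is
$\{P\in R_j\mid\lambda(PR_{N-j})=0\}$. Sylvester's theorem
\cite[Thm.~1.44]{IK} states that
\begin{equation}\label{syl}
\Ann\lambda=(P,P'),\qquad \deg P\le\deg P',\qquad \deg P+\deg P'=N+2,
\end{equation}
for two coprime forms $P$ and $P'$.

\begin{lem}\label{key}
Suppose that $d\ge3$ and $\delta_2+\delta_3\le d+2$. Then there is an
effective divisor $D$ on $\PP^1$, of degree at most $\delta_2+\delta_3$, such
that $V_5$ contains every form of degree $5d$ vanishing on $D$.
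\end{lem}

\begin{proof}
Let $\lambda\ne0$ be a functional on $R_{5d}$ that kills $V_5$, and take
$P,P'$ as in \eqref{syl}. Consider the Hankel pairing
\[
R_{2d}\times R_{3d}\to\mathbb C,\qquad(\alpha,\beta)\mapsto\lambda(\alpha\beta).
\]
As $\deg P'>2d$, its left kernel consists of the multiples of $P$, so its
rank is $\min\{\deg P,2d+1\}$. But it vanishes on $V_2\times V_3$, so its
rank is at most $\delta_2+\delta_3$. Hence
$\deg P\le\delta_2+\delta_3\le d+2$, and $\deg P'\ge4d$.

Let $D_\lambda$ be the divisor of $P$, and put $D_0=0$. Say that a functional
is \emph{supported on} an effective divisor $E$ if it kills all forms
vanishing on $E$. When $\deg E<4d$, \eqref{syl} shows that $\lambda$ is
supported on $E$ if and only if $E\ge D_\lambda$.

Now choose $\lambda\in V_5^\perp$ with $\deg D_\lambda$ maximal, and let
$\mu\in V_5^\perp$. For every $c\in\mathbb C$ we have
$D_{\lambda+c\mu}\le D_\lambda+D_\mu$, because $2d+4<4d$. So two values of
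$c$ give the same divisor $E$, and then both $\lambda$ and $\mu$ are
supported on $E$. By maximality, $E=D_\lambda$. Thus all of $V_5^\perp$ is
supported on $D:=D_\lambda$, as required.
\end{proof}

\subsection{Dependent divisors on smooth curves}
This subsection is needed only for the irreducibility of $\Phi_d$. Call an
effective divisor $E$ on a smooth curve in $\PP^4$ \emph{$k$-dependent} if
$S_k\to H^0(\OO_E(k))$ is not surjective. As for any finite scheme, this
forces $\deg E\ge k+2$. The next lemma is proved by the usual method of
residual schemes; compare \cite[\S2]{BF}.

\begin{lem}\label{dep}
If a minimal $k$-dependent divisor $E$ spans a $\PP^e$ with $e\ge2$, then
$\deg E\ge2k+e$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. If a hyperplane $H$ does
not contain $E$, then $E_H:=E-(E\cap H)$ is $(k-1)$-dependent. This follows
from the minimality of $E$ and the exact sequence
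\[
0\to\OO_{E_H}(k-1)\to\OO_E(k)\to\OO_{E\cap H}(k)\to0.
\]
Also, a subdivisor $E'\le E$ spanning a line can be enlarged, one point at a
time, until it spans a $\PP^{e-1}$. So some $H\not\supset E$ has
$\deg(E\cap H)\ge\deg E'+e-2$.

Start with any $E'$ of degree $2$, so that $\deg(E\cap H)\ge e$. Let
$E''\le E_H$ be a minimal $(k-1)$-dependent divisor. If $E''$ is not
collinear, then $\deg E''\ge2k$ by induction, and we are done. Otherwise
choose $H$ again, using $E'=E''$, which has degree at least $k+1$. Then
$\deg(E\cap H)\ge k+e-1$ and $\deg E_H\ge k+1$.
\end{proof}

\section{Irreducible rational curves of degree at most $10$}\label{two}
Our goal here is \cite[Thm.~2.1]{Co10}.

\begin{thm}\label{main}
For $d\le10$, the scheme $\Phi_d$ is irreducible of dimension $125$. A
general quintic $F$ contains only finitely many smooth rational curves of
degree $d$, and each has normal bundle $\OO(-1)\oplus\OO(-1)$ in $F$. Every
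singular rational curve of degree $d$ on $F$ is a six-nodal plane quintic.
\end{thm}

\subsection{Initial reductions}\label{init}
Rational curves of degree $d$ correspond to the orbits of $\mathrm{GL}_2$ on
$M_d$, which have dimension $4$. By a \emph{family} $Z$ of curves we mean an
invariant constructible subset of $M_d$, and $\dim Z$ denotes the dimension
of that subset minus $4$. The family of all curves has dimension $5d+1$.

Call $Z$ \emph{negligible} if the pairs $(C,F)$ with $C\in Z$ and
$C\subset F$ depend on at most $124$ parameters. A general quintic contains
no member of a negligible family. The quintics through $C$ form a
$\PP^{125-h(5)}$, so $Z$ is negligible if all of its members satisfy
\begin{equation}\label{negl}
\dim Z<h(5),\qquad\text{or equivalently,}\qquad
\operatorname{codim}Z>\delta_5 .
\end{equation}

We first dispose of plane curves of degree $d\ge3$. A general quintic
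contains no plane, since planes depend on $6$ parameters and impose $21$
conditions. So we may assume $d\le5$. The plane rational curves of degree $d$
in $\PP^4$ form an irreducible family of dimension $3d+5$, whose general
member is nodal. For $d=3,4,5$, this dimension is $14,17,20$, while
$h(5)=15,18,20$. By \eqref{negl}, only nodal quintics can occur on a general
$F$, and these have six nodes by the genus formula.

\subsection{Nondegenerate curves on hyperquadrics}

\begin{lem}\label{quadric}
The curves that span $\PP^4$, lie on a quadric, and have $\delta_5>0$ form a
negligible family.
\end{lem}

\begin{proof}
Here $d\ge4$. Let $\mathcal Q\subset M_d\times\PP^{14}$ be the set of pairs
$(f,Q)$ with $f$ nondegenerate and $Q$ a quadric such that $Q(f)=0$. It is
locally defined by $2d+1$ equations, so its components have dimension at
least $3d+18$.

Any $Q$ that occurs is integral, so in suitable coordinates it is
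$x_0x_1-q(x_2,x_3,x_4)$. Once $f_2,f_3,f_4$ are chosen, the nonzero product
$f_0f_1$ is known, and this leaves one parameter for $(f_0,f_1)$. The fibres
of $\mathcal Q\to\PP^{14}$ therefore have dimension at most $3d+4$. Hence
every component of $\mathcal Q$ dominates $\PP^{14}$ and has dimension
$3d+18$.

Smooth quadrics form one $\mathrm{GL}_5$-orbit, and the space of maps of
degree $d$ from $\PP^1$ to a smooth quadric threefold is irreducible
\cite[Cor.~1]{KP}. So $\mathcal Q$ is irreducible. The curve of
Lemma~\ref{mono} lies on the quadric $x_0x_4=x_1x_3$ and has $\delta_5=0$.
Thus the locus $\delta_5>0$ in $\mathcal Q$ has dimension at most $3d+17$.

Let $Z$ consist of the curves in the statement that lie on exactly $m$
independent quadrics. Then $\dim Z\le(3d+17)-4-(m-1)=3d+14-m$. On the other
hand, \eqref{cast} gives $h(5)\ge h(2)+3d=3d+15-m$.
\end{proof}

\subsection{Curves on no hyperquadric}
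For $f\in M_d$, put $T:=f^*T_{\PP^4}$. Call an effective divisor $D$ on
$\PP^1$, of degree less than $5d$, \emph{good} for $f$ if
\begin{enumerate}
\item[(a)] $V_5$ contains every form of degree $5d$ vanishing on $D$, and
\item[(b)] $H^1(T(-D))=0$.
\end{enumerate}
The Euler sequence gives $H^1(T)=0$, so $D=0$ is good whenever $\delta_5=0$.

\begin{lem}\label{noquadric}
Every curve that lies on no quadric has a good divisor. The smooth curves
that lie on no quadric and have $\delta_5>0$ form a negligible family.
\end{lem}

\begin{proof}
Such a curve spans $\PP^4$ and has $\delta_2=2d-14$; in particular $d\ge7$.
By \eqref{cast}, $\delta_5\le\delta_4\le\delta_3\le\delta_2\le6$. As
$d\le10$, we get
\begin{equation}\label{tight}
\delta_2+\delta_3\le4d-28\le d+2 .
\end{equation}
Lemma~\ref{key} gives a divisor $D$ of degree at most $d+2$ satisfying (a).
The bundle $T^\vee(d)$ is the kernel of
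$(f_0,\dots,f_4)\colon\OO_{\PP^1}^5\to\OO_{\PP^1}(d)$. It has no sections,
because the $f_i$ are independent. So every summand of $T$ has degree at
least $d+1$, and (b) follows.

Now let $C$ be smooth with $\delta_5>0$. By (a), $D$ is $5$-dependent. Let
$E\le D$ be a minimal $5$-dependent divisor, spanning a $\PP^e$. If $e\ge2$,
then Lemma~\ref{dep} gives $10+e\le\deg E\le12$. So $E$ is planar of degree
$12$, which is impossible because hyperplanes meet $C$ in degree $d$. Hence
$E$ is collinear, of degree at least $7$.

Fix a divisor $E'$ of degree $7$ on $\PP^1$. Restriction to $E'$ maps $R_d^5$
linearly onto the space of $5\times7$ matrices, where those of rank at most
$2$ have codimension $15$. Letting $E'$ vary, we see that our curves have
codimension at least $8>\delta_5$.
\end{proof}

\begin{prop}\label{rigid}
Let $F$ be a general quintic, and let $f\in M_d$ map into $F$. If $f$ has a
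good divisor $D$, then $f$ is an embedding with normal bundle
$\OO(-1)\oplus\OO(-1)$.
\end{prop}

\begin{proof}
Consider the schemes
\begin{align*}
I&:=\{(f,F)\in M_d\times S_5\mid F(f)=0\},\\
J&:=\{(f,F,p,q)\in I\times\PP^1\times\PP^1\mid p\ne q,\ f(p)=f(q)\text{ in }\PP^4\}.
\end{align*}
Stratify them by smooth varieties and apply generic smoothness. Since $F$ is
general, it is smooth, and the projections $I\to S_5$ and $J\to S_5$ are
surjective on Zariski tangent spaces at every point over $F$. We use the
exact sequence
\[
0\to f^*T_F\to T\xrightarrow{\ dF\ }\OO_{\PP^1}(5d)\to0 .
\]
A tangent vector to $I$ lying over $G\in S_5$ gives a section $v\in H^0(T)$
with $dF(v)=-G(f)$. So $dF(H^0(T))$ contains $V_5$, and hence, by (a), all
forms vanishing on $D$. By (b), $H^0(T)\to H^0(T|_D)$ is surjective, so
$dF(H^0(T))$ also maps onto $H^0(\OO_D(5d))$. Therefore $dF(H^0(T))=R_{5d}$,
and $H^1(f^*T_F)=0$.

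Thus $f^*T_F$, which has rank $3$ and degree $0$, has no summand of degree
less than $-1$. It receives the nonzero map $df$ from $T_{\PP^1}=\OO(2)$.
Consequently
\[
f^*T_F=df(T_{\PP^1})\oplus\OO(-1)\oplus\OO(-1).
\]
So $f$ is an immersion with the asserted normal bundle, and every section of
$f^*T_F$ comes from a vector field on $\PP^1$.

Suppose that $f(p)=f(q)=x$ with $p\ne q$. Then $p$ lies in $D$. For otherwise
some form of degree $5d$ would vanish on $D+q$ but not at $p$, and by (a) it
would come from a quintic. Likewise $q$ lies in $D$. Let
$\Lambda\subsetneq T_xF$ be the span of $df(T_p\PP^1)$ and $df(T_q\PP^1)$. By
(b), there is a section $v\in H^0(T)$ with
\[
v|_D\in H^0(f^*T_F|_D),\qquad v(p)\notin\Lambda,\qquad v(q)=0 .
\]
Since $dF(v)$ vanishes on $D$, it equals $-G(f)$ for some $G\in S_5$. Lift
$G$ to a tangent vector to $J$ at $(f,F,p,q)$. We obtain $w\in H^0(T)$ with
$dF(w)=-G(f)$ and, on differentiating $f(p)=f(q)$, with
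$w(p)-w(q)\in\Lambda$. Now $v-w$ is a section of $f^*T_F$, so its values at
$p$ and $q$ lie in $\Lambda$. Hence $v(p)-v(q)\in\Lambda$, a contradiction.
\end{proof}

\subsection{Curves spanning hyperplanes}
We count these curves by means of the surfaces of least degree containing
them.

\begin{lem}\label{surfaces}
Let $X\subset\PP^3$ be an integral surface of degree $s\in\{2,3,4\}$ that
contains an irreducible $n$-dimensional family of rational curves of degree
$d\ge2$. Then:
\begin{enumerate}
\item[\rm(i)] $n\le2d-1$;
\item[\rm(ii)] $n\le d-1$, unless $X$ lies in a fixed family of dimension at
most $4s+1$;
\item[\rm(iii)] if $s=4$, then $n=0$, unless $X$ lies in a fixed family of
dimension at most $30$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $n\ge1$. Let $Y\to X$ be a resolution, and let $C\subset Y$ be the
strict transform of a general member of the family. These curves sweep out
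$Y$. So $C$ is nef, and the pullback of $T_Y$ to its normalization is
globally generated \cite[II.3.10]{Ko}. By Riemann--Roch,
\begin{equation}\label{free}
n\le-K_Y\cdot C-1 .
\end{equation}

For (i) and (ii) we may assume $n\ge2$. The Albanese map of $Y$ contracts all
our curves, so it is constant, and $h^1(K_Y)=h^1(\OO_Y)=0$. If
$\Gamma\subset Y$ is a smooth connected curve of positive genus, then
$H^0(K_Y+\Gamma)$ maps onto $H^0(K_\Gamma)\ne0$. Hence
$(K_Y+\Gamma)\cdot C\ge0$, and \eqref{free} gives $n\le\Gamma\cdot C-1$.

Let $H\subset Y$ be the pullback of a general plane. If $H$ has positive
genus, then $n\le d-1$. If $H$ has genus $0$, then the pullback of a general
quadric has genus $s-1>0$ by adjunction, so $n\le2d-1$. In this case
$h^0(\OO_Y(H))=s+2$, so $X$ is a birational projection of a nondegenerate
surface of degree $s$ in $\PP^{s+1}$. Such a surface is a rational normal
scroll, possibly a cone, or the Veronese surface \cite[p.~525]{GH}. There are
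finitely many up to projective equivalence, and each has a group of
projective automorphisms of dimension at least $6$. So these $X$ depend on at
most $4(s+2)-1-6=4s+1$ parameters.

For (iii), note that a quartic with only singularities of types
$A_1,A_2,A_3$ is resolved by a K3 surface, on which \eqref{free} is
impossible. To have some other singularity at a given point imposes seven
conditions on the $4$-jet of the equation, which for a quartic is arbitrary.
Indeed, four conditions make the point singular. Then either the Hessian has
rank at most $1$, or it has rank $2$ and $\alpha=\beta=0$ in the normal form
$xy+\alpha z^3+\beta z^4+\cdots$. Each alternative is three more conditions.
So these quartics depend on at most $34-7+3=30$ parameters.
\end{proof}

\begin{lem}\label{hyper}
For $d\ge4$, the curves that span a hyperplane form a negligible family.
\end{lem}

\begin{proof}
Let $s\ge2$ be the least degree of a surface containing $C$ in its
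hyperplane. If $s\ge5$, then \eqref{cast} gives $h(5)\ge h(4)+d=d+35$. The
family of all curves in hyperplanes has dimension $4d+4$, which is smaller
since $d\le10$.

Now fix $s\le4$, and let $Z$ consist of the curves that lie on exactly $m$
independent surfaces of degree $s$ in their hyperplane. By the minimality of
$s$, all these surfaces are integral. If $s\ge3$, then $10=h(2)\le2d+1$, so
$d\ge5$. By Lemma~\ref{surfaces}, the pairs $C\subset X$ in a fixed
hyperplane depend on at most $N_s$ parameters, where
\begin{align*}
N_2&=9+(2d-1)=2d+8,\\
N_3&=\max\{19+(d-1),\ 13+(2d-1)\}\le2d+13,\\
N_4&=\max\{34,\ 30+(d-1),\ 17+(2d-1)\}=d+29 .
\end{align*}
We have $\dim Z\le N_s+4-(m-1)$, while \eqref{cast} gives
\[
h(5)\ \ge\ \binom{s+3}{3}-m+\sum_{k=s+1}^{5}\min\{d,2k+1\}.
\]
For $4\le d\le10$, these bounds yield the following table.
\[
\begin{array}{c|ccc}
 & s=2 & s=3 & s=4\\ \hline
\dim Z\le & 2d+13-m & 2d+18-m & d+34-m\\
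h(5)\ge & 2d+14-m & 2d+19-m & d+35-m
\end{array}
\]
In each column \eqref{negl} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The smooth rational curves of degree $d$ form a smooth irreducible open
subscheme $\mathcal H_d$ of the Hilbert scheme, of dimension $5d+1$. In
$\mathcal H_d\times\PP^{125}$, the scheme $\Phi_d$ is the zero locus of a
section of a vector bundle of rank $5d+1$. So each of its components has
dimension at least $125$. Over the open set $\delta_5=0$, which is nonempty
by Lemma~\ref{mono}, $\Phi_d$ is a projective bundle, irreducible of
dimension $125$.

Lines, conics and twisted cubics have $\delta_5=0$, and a smooth rational
curve of degree at least $4$ is not planar. So by Lemmas~\ref{quadric},
\ref{noquadric} and~\ref{hyper}, the rest of $\Phi_d$ has dimension at most
$124$, and contains no component. Thus $\Phi_d$ is irreducible of dimension
$125$, and its fibre over a general $F$ is finite.

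Finally, let $C$ be any rational curve of degree $d$ on a general $F$, other
than a six-nodal plane quintic. By \S\ref{init} and Lemmas~\ref{quadric}
and~\ref{hyper}, either $\delta_5=0$ or $C$ lies on no quadric. In both cases
there is a good divisor. By Proposition~\ref{rigid}, $C$ is smooth with
normal bundle $\OO(-1)\oplus\OO(-1)$.\qed

\section{Reducible curves}\label{three}
It remains to prove \cite[Thm.~3.1]{Co10}.

\begin{thm}\label{red}
A general quintic threefold contains no reduced, connected, reducible curve
of degree at most $10$ with rational components.
\end{thm}

It suffices to exclude two distinct rational curves $A$ and $B$ that meet and
whose degrees satisfy $a+b\le10$. We consider only quintics $F$ that contain
no plane and satisfy Theorem~\ref{main}, so each of the two curves is smooth
or a plane quintic. Since $\Phi_d$ is irreducible of dimension $125$ and
dominates $\mathcal H_d$, every proper closed subset of $\mathcal H_d$ is
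negligible. By Lemma~\ref{mono}, we may therefore also assume that every
smooth rational curve of degree $d\le10$ on $F$ spans a $\PP^{\min\{d,4\}}$
and satisfies
\begin{equation}\label{normal}
\delta_4=\delta_5=0,\qquad\text{and}\qquad\delta_3=0\ \text{ if }d\le8 .
\end{equation}

For each type of $A$, the pairs $(A,F)$ depend on $125$ parameters. So we may
\emph{fix $A$}, and show that a general quintic through $A$ contains no
curve $B$ as above. We do this by dividing the possible $B$ into finitely
many families, each of dimension less than the number of conditions that its
members impose on the quintics through $A$.

\subsection{Pairs with a smooth member}
Label the curves so that $B$ is smooth, and $A$ is either a plane quintic or
smooth with $a\le b$. We choose an integer $j\le2$, a space $W\subset S_j$ of
forms vanishing on $A$, and a one-dimensional scheme $A'\supset A$, as
follows.
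\begin{itemize}
\item If $A$ is a line or a plane quintic, let $W$ consist of the linear
forms vanishing on $A$, and let $A'=A$.
\item If $2\le a\le4$, then $A$ is a rational normal curve. Let $W$ consist
of the quadrics containing it, and let $A'=A$.
\item If $A$ is a smooth quintic, then its space $V_1\subset R_5$ is the
kernel of a functional $\lambda$, so $V_1=(\Ann\lambda)_5$. In \eqref{syl} we
cannot have $\deg P\le2$, because $V_1$ separates points and tangent vectors.
So $V_1$ has a basis $Pt^2,Ptu,Pu^2,P't,P'u$. Hence $A$ lies on a smooth
cubic scroll, whose ideal is generated by three quadrics. As $h(2)\le11$,
there is a fourth independent quadric through $A$. Let $W$ be the span of the
four, and let $A'$ be the curve of degree $6$ that they cut out.
\end{itemize}
In every case, the Zariski tangent spaces of $A'$ have dimension at most $2$,
and the zero scheme of $W$ on $F$ lies in $A'$. (A plane quintic on $F$ is
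the full intersection of $F$ with its plane.) Moreover $B\not\subset A'$; in
the last case this holds because $a+b>6$. So $W$ cuts out on $B\cong\PP^1$ a
divisor $D\subset A'$, whose degree $n$ satisfies $1\le n\le jb\le2b$. Fix
$b$ and $n$. The next two lemmas settle this case.

\begin{lem}
Each such $B$ imposes at least $5b+1-n$ conditions on the quintics through
$A$.
\end{lem}

\begin{proof}
Two general members of $W$ restrict on $B$ to $\Delta\alpha$ and
$\Delta\beta$, where $\Delta$ is an equation of $D$, and $\alpha,\beta$ are
coprime of degree $jb-n$. If $j=2$, then $b\le8$. So in all cases $S_{5-j}$
restricts onto $R_{(5-j)b}$, by \eqref{normal}. The ideal $(\alpha,\beta)$
contains all forms of degree at least $2(jb-n)-1$, and in particular all
those of degree $5b-n$. Hence the restriction of $W\cdot S_{5-j}$ to $B$
contains $\Delta R_{5b-n}$.
\end{proof}

\begin{lem}
These curves $B$ depend on fewer than $5b+1-n$ parameters.
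\end{lem}

\begin{proof}
Put $m=\min\{n,b+1\}$, so that $2m>n$. A parametrization of $B$ maps some
divisor $E$ of degree $m$ into $A'$. Fix $E$, with $\ell$ points in its
support. Since $m\le b+1$, the restriction map $M_b\to\Mor(E,\PP^4)$ is
smooth, and its target has dimension $4m$. Now
$\dim\Mor(E,A')\le\ell+2(m-\ell)$, since each point of the support moves on a
curve, and each extension of a jet by one order adds at most two parameters.
So mapping $E$ into $A'$ has codimension at least $2m+\ell$ in $M_b$. As $E$
depends on $\ell$ parameters, our curves have codimension at least $2m>n$.
\end{proof}

\subsection{Pairs of plane quintics}
Let $\Pi$ and $\Pi'$ be the planes of $A$ and $B$. They are distinct, since
$F\cap\Pi=A$. The quintics containing $\Pi$ restrict on $\Pi'$ to all the
quintic forms vanishing on $\Pi\cap\Pi'$.

Suppose that $\Pi\cap\Pi'$ is a point. Then these forms make up a space of
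dimension $20$, so $B$ imposes at least $19$ conditions. Rational plane
quintics depend on $20$ parameters. By homogeneity, those through a given
point depend on $17$, so those meeting $A$ depend on at most $18$.

Suppose that $\Pi\cap\Pi'$ is a line $L$. Then these forms make up a space of
dimension $15$, no nonzero member of which vanishes on the irreducible
quintic $B$. So $B$ imposes at least $15$ conditions. The plane $\Pi'$
depends on $4$ parameters. Fix it, and parametrize $B$ by $(f_0,f_1,f_2)$, in
coordinates where $L=\{x_2=0\}$. If $f_2$ has $\ell$ distinct roots, then it
depends on $\ell+1$ parameters. Each root must map into the finite set
$F\cap L=A\cap L$, which leaves $12-\ell$ parameters for $(f_0,f_1)$. After
subtracting $4$ for $\mathrm{GL}_2$, we find that $B$ depends on at most
$4+13-4=13$ parameters. Since $13<15$, Theorem~\ref{red} is proved.\qed

\end{document}
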